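\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Bm}{\mathbb{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{center}
{\huge\bf Closed orbits for generic potentials,\\[2mm] without convexity.}
\end{center}
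\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\textit{Résumé :}
On démontre un théorème de Kupka-Smale au sens de Mañé, avec généricité des jets de tout ordre des applications de retour, en remplaçant la convexité du Hamiltonien par une condition de crochets. Aucune hypothèse n'est faite sur la projection des orbites.

\textit{Abstract :}
We prove a Kupka-Smale theorem in the sense of Mañé, with genericity of the jets of any order of the return maps, for Hamiltonians which satisfy a bracket condition in place of convexity. Nothing is assumed on the projections of the orbits. The result covers convex Hamiltonians and bracket generating sub-Riemannian Hamiltonians of any corank.

\vspace{1cm}

The Kupka-Smale theorem has a Hamiltonian version \cite{CR} and a Riemannian one, the bumpy metric theorem \cite{A68,A82}, to which Klingenberg and Takens \cite{KT} added a statement on the jets of the return maps. In Mañé's form of the problem, a Hamiltonian is fixed on a cotangent bundle and one may only add a potential. Potentials are constant on the fibers, and this creates two difficulties. First, a potential acts at once on all the branches of an orbit which lie above the same arc of the base. Second, it acts directly on the momenta only, and the Hamiltonian has to transmit this action to the positions.

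For convex Hamiltonians, the papers \cite{O08,RR,AB} deal with neat orbits, those which have a single branch above some arc. Higher jets are treated in \cite{CM} under the same implicit restriction. The remaining orbits of a convex Hamiltonian have two branches, and Bernard \cite{B24} settled their case: for a generic potential, no closed orbit of a given energy has a multiplier which is multiple or is a root of unity. Without convexity, an orbit may have any number of branches, and the known results are restricted to neat orbits. Aslani and Bernard \cite{AB2} treat them under a non-degeneracy condition in the fibers. This condition fails everywhere for sub-Riemannian Hamiltonians. For these, Aslani and Zhang \cite{AZ} obtain the non-degeneracy of strictly normal orbits in corank one, on supercritical levels, by perturbing both the metric and the potential.

We address the two difficulties in general. For an arbitrary smooth Hamiltonian, we define an open set by means of Lie brackets and prove that the closed orbits which meet it have all the expected generic properties, whatever their projection. Under a mild hypothesis, all closed orbits generically meet this set. Two examples show that such a hypothesis is needed.

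\section{Introduction}

Let $M$ be a smooth manifold of dimension $d+1\geq 2$, without boundary and with a countable base, and let $H$ be a smooth ($C^\infty$) function on an open set $\Omega\subset T^*M$. For a potential $u\in C^\infty(M)$, we write $V_u$ for the Hamiltonian vector field of $H+u$ and $\varphi(t,x,u)$ for its flow, and we set $V=V_0$. Orbits are written $\theta(t)=(Q(t),P(t))$. A property is generic if it holds outside of a meager subset of the Fréchet space $C^\infty(M)$. Convex means that the fiberwise Hessian is positive definite.

A restricted section is the intersection of the energy level with a hypersurface transverse to the flow. The return map of a closed orbit to a restricted section is, in Darboux coordinates, a germ of symplectic diffeomorphism of $(\Rm^{2d},0)$. Let $\J^k$ be the Lie group of $k$-jets of such germs, so that $\J^1=\Sp(2d)$. The $k$-jet of the return map is well defined up to conjugacy in $\J^k$. The orbit is non-degenerate if $1$ is not an eigenvalue of the $1$-jet.

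On $\Omega\times\Rm$, with last coordinate $z$, we consider the vector field
$$
\hat V=V+(p\cdot\partial_pH)\,\partial_z,
$$
which moves a point along its orbit and records the action. We call vertical the vector fields which are combinations of the $\partial_{p_i}$.

\begin{defn}
The point $x\in\Omega$ is a \emph{Hörmander point} if $\hat V$, the vertical fields and their iterated brackets span the tangent space of $\Omega\times \Rm$ at $(x,0)$. It is \emph{curved} if $\partial_pH(x)\neq0$ and if the quadratic form $\partial^2_{pp}H(x)$ is not identically zero on the hyperplane $\{\xi:\xi\cdot\partial_pH(x)=0\}$. We denote by $\mG$ the open set of curved Hörmander points.

A subset of $\Omega$ is \emph{thin} if it is covered by countably many sets of the form
$$
\{x\in O: f(x)=0,\ (Vf(x),\partial_pf(x))\neq0\},
$$
with $f$ smooth on an open set $O$. The Hamiltonian $H$ is \emph{generating} if $\{\partial_pH\neq0\}-\mG$ is thin.
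\end{defn}

None of these notions changes when a potential is added to $H$. The main result is:

\begin{thm}\label{thm-1}
Let $H$ be generating, let $k\geq1$, and let $\Upsilon\subset\J^k$ be any meager set invariant under conjugacy. For a generic potential $u$:
\begin{enumerate}
\item The level $\{H+u=0\}$ is regular.
\item No closed orbit of this level has the $k$-jet of its return map in $\Upsilon$.
\item The stable and unstable manifolds of its hyperbolic closed orbits are transverse inside the level.
\end{enumerate}
\end{thm}

As in \cite{AB2}, we say that $H$ is isoenergetically non-degenerate at $x$ if the bordered Hessian
$\left[\begin{smallmatrix}\partial^2_{pp}H&\partial_pH\\ \partial_pH^T&0\end{smallmatrix}\right]$
is invertible at $x$. The next statement is proved in Section \ref{sec-comp}.

\begin{prop}\label{prop-ex}
The Hamiltonian $H$ is generating in each of the following cases.
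\begin{enumerate}
\item[(a)] $H$ is isoenergetically non-degenerate on $\{\partial_pH\neq 0\}$, outside of a thin set. This holds if $H$ is convex.
\item[(b)] $H(q,p)=h(q,p_{|\mD_q})$, where $\mD\subset TM$ is a bracket generating subbundle and $h$ is convex on an open subset of $\mD^*$.
\item[(c)] $M$ and $H$ are real analytic, $\Omega=T^*M$, and $M$ is covered by analytic charts in which the vector fields $q\mapsto\partial_pH(q,p)$, $p\in\Rm^{d+1}$, are bracket generating.
\end{enumerate}
\end{prop}

The main theorem of \cite{B24} consists of items 1 and 2 for $H$ convex, $k=1$, and one particular set $\Upsilon$. The case of other sets $\Upsilon$ is left open there. Item 3 and the case $k\geq2$ are stated for convex Hamiltonians in \cite{O08,RR} and \cite{CM} respectively, but we know of no earlier proof which applies to orbits running twice over their projection. Submanifolds of positive codimension transverse to the fibers are thin, so case (a) contains the Hamiltonians of \cite[Theorem 4]{AB2}, and the assumption of neatness can be removed from that theorem. From case (b), we will deduce:

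\begin{cor}\label{cor-sr}
Consider a sub-Riemannian metric, or a sub-Finsler metric with convex Hamiltonian (not necessarily reversible), on a bracket generating distribution of a closed manifold. After multiplication by a generic conformal factor, its normal geodesic flow satisfies the conclusions of Theorem \ref{thm-1}, and no segment of a normal geodesic is a singular curve.
\end{cor}

Aslani and Zhang ask whether closed orbits are generically non-singular, and whether the sub-Riemannian bumpy metric theorem holds in the sense of Mañé \cite[Questions 1 and 2]{AZ}. Both answers are thus positive, in any corank.

Theorem \ref{thm-1} is false for general Hamiltonians. It is not enough to assume that $\mG$ is dense in each fiber, nor that the condition in (c) holds outside of a curve, as we show in Section \ref{sec-cex}:

\begin{prop}\label{prop-cex}
There exists a smooth Hamiltonian on $T^*\mathbb{T}^2$ such that $\mG$ is dense in each fiber and such that $H+u$ has degenerate closed orbits of zero energy for all $u$ near $0$.

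There exists an analytic Hamiltonian, convex outside of the fibers above one closed curve, such that $H+u$ has a closed orbit of zero energy with multiplier $-1$ for all $u$.
\end{prop}

What remains true without any hypothesis is the following.

\begin{thm}\label{thm-2}
Let $H$ be any smooth Hamiltonian and let $\Upsilon$ be as above. For a generic potential, item 2 of Theorem \ref{thm-1} holds for the closed orbits which meet $\mG$, and item 3 holds for the pairs of hyperbolic orbits one of which meets $\mG$.
\end{thm}

Theorem \ref{thm-1} follows from Theorem \ref{thm-2} and from:

\begin{prop}\label{prop-meet}
For a generic potential, the zero energy level is regular and, if $H$ is generating, each of its closed orbits meets $\mG$.
\end{prop}

Let us explain the role of $\mG$. A \emph{Jacobi field} along a non-constant orbit $\theta$ is a solution of the linearized equation which is tangent to the energy level. We denote by $N$ the space of Jacobi fields modulo $\Rm\theta'$. It carries the symplectic form $\omega=dq\wedge dp$ and is identified with the tangent space of any restricted section along $\theta$. On a time interval where $Q'\neq0$, we say that $Y\in N$ is \emph{hidden} if the projection of $Y(t)$ to $TM$ is proportional to $Q'(t)$ at each time.

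\begin{prop}\label{prop-hid}
There is a set $\mR\subset C^\infty(M)$, with meager complement, such that for $u\in\mR$ no non-zero element of $N$ is hidden on a non-trivial segment of $(H+u)$-orbit contained in $\mG$.
\end{prop}

Propositions \ref{prop-meet} and \ref{prop-hid} are proved in Section \ref{sec-hid}. Theorem \ref{thm-2} is then obtained in two steps.

\begin{thm}\label{thm-3}
For a generic potential, the closed orbits of zero energy which meet $\mG$ are non-degenerate, and the assertion of Theorem \ref{thm-2} on invariant manifolds holds.
\end{thm}

The proof, in Section \ref{sec-pos}, uses a non-negative potential vanishing on the projected orbit. Its contributions along the various branches have the same sign, and cannot cancel.

A non-degenerate closed orbit of zero energy has a continuation $\theta_u$ for $u$ in an open set $\mU$. Assume that these orbits meet $\mG$. Reducing $\mU$, we can use a section $\{q_0=0\}$ in a chart $(q_0,q_*)\in\Rm\times\Rm^d$, with the Darboux coordinates $(q_*,p_*)$ centered at the orbit. This defines the jet $\psi(u)\in\J^k$ of the return map.

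\begin{thm}\label{thm-4}
The potentials $u$ at which $\psi$ is transverse to the conjugacy class of $\psi(u)$ form an open and dense subset $\mU_0$ of $\mU$.
\end{thm}

This is proved in Section \ref{sec-ret}. We extend to any number of branches the alternative found in \cite{B24}: either a potential separates the branches, or their linearized flows are conjugated. In the second case the linearized return map is a word in a single matrix, which we can control.

\begin{proof}[Proof of Theorem \ref{thm-2}]
The map $(g,u)\mapsto g\psi(u)g^{-1}$ is continuous and open on $\J^k\times\mU_0$, by Theorem \ref{thm-4}. The preimage $\J^k\times(\mU_0\cap\psi^{-1}(\Upsilon))$ of $\Upsilon$ is thus meager. By the Kuratowski-Ulam theorem, $\psi^{-1}(\Upsilon)$ is meager. Countably many families $\theta_u$ contain all the non-degenerate orbits meeting $\mG$, and Theorem \ref{thm-3} gives the rest.
\end{proof}

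We end with some conventions. A map $F(y,u)$, with $y$ in a finite dimensional manifold, is called smooth if, for each finite dimensional space $E$ of potentials, $F(y,u+v)$ is smooth in $y$ and $v\in E$, with derivatives continuous in $(y,u,v)$. Flows are smooth in this sense, and so are the maps given by the implicit function theorem or by the local stable manifold theorem. The product of a manifold with $C^\infty(M)$ is a separable metric space, so open covers of its subsets have countable subcovers. Its locally closed subsets project onto $F_\sigma$ subsets of $C^\infty(M)$, which are meager as soon as they have empty interior.

\section{Projected orbits}\label{sec-proj}

Let $S$ be a compact one-dimensional manifold, possibly disconnected or with boundary, and let $Q:S\to M$ be smooth. A point $q$ is \emph{ordinary} if $Q^{-1}(q)$ contains no zero of $Q'$ and no boundary point. This preimage is then finite, and its cardinal is the \emph{multiplicity} of $q$.

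A \emph{straight chart} is a chart $(r,q_*):U\to I\times\Bm$, with $I$ an open interval and $\Bm$ a ball centered at $0$ in $\Rm^d$, such that $Q^{-1}(U)$ is a finite union of intervals, each mapped diffeomorphically onto the axis $I\times\{0\}$. These intervals are the \emph{branches}.

\begin{lem}\label{lem-arc}
Each open interval on which $Q'\neq0$ contains times $t$ such that $Q(t)$ is ordinary. If $t$ minimizes the multiplicity among these times, then $Q(t)$ is contained in arbitrarily small straight charts.
\end{lem}

\begin{proof}
Take a smooth function $r$ on $M$ such that $r\circ Q$ is not constant on the interval. By Sard's theorem, it takes there a value which is regular for $r\circ Q:S\to\Rm$ and is not taken on $\partial S$. This gives an ordinary point.

If $Q(t)$ is ordinary of multiplicity $m$, the preimage of a small neighborhood of $Q(t)$ is contained in $m$ disjoint intervals on which $Q$ is an embedding. Nearby points are thus ordinary, of multiplicity at most $m$. If $m$ is minimal, each of the $m$ embedded arcs contains $Q(s)$ for all $s$ near $t$. These arcs therefore coincide near $Q(t)$, and a small tubular neighborhood is a straight chart.
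\end{proof}

We will use the classical first order perturbation formula:

\begin{lem}\label{lem-var}
Consider a segment $\theta$ of $(H+u)$-orbit joining two restricted sections, and a potential $v$ vanishing near both ends. Let $\Psi_s$ be the transition map for $H+u+sv$. Then $d\Psi_0^{-1}\cdot\partial_s\Psi_{s|s=0}$ is the Hamiltonian vector field of
$$
h(y)=\int v(\varphi(t,y,u))\,dt,
$$
the integral being taken from one section to the other. If $v$ vanishes to order $l\geq2$ along $Q$, then the Taylor expansion of $h$ at the orbit starts with
$$
h_l(Y)=\frac1{l!}\int d^lv_{\theta(t)}(Y(t),\ldots,Y(t))\,dt,\qquad Y\in N.
$$
\end{lem}

\begin{proof}
The field $Z=\partial_s\varphi(t,y,u+sv)_{|s=0}$ solves $Z'=dV_u\cdot Z+(0,-dv)$, with $Z(0)=0$. For each Jacobi field $Y$ along the orbit of $y$, we get $\omega(Z,Y)'=dv\cdot Y$. Integration gives $\omega(\partial_s\Psi_s,d\Psi_0\cdot Y)=dh\cdot Y$. The last claim is Taylor's formula.
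\end{proof}

A closed orbit of a non-convex Hamiltonian could be contained in a fiber. This does not happen generically.

\begin{lem}\label{lem-act}
For generic $u$, each solution of zero energy such that $\theta(T)=\theta(0)$, $T>0$, has non-zero action $\int_0^TP\cdot Q'\,dt$. In particular, the zero level is regular, and $Q$ is not constant.
\end{lem}

\begin{proof}
The bad potentials form an $F_\sigma$. We fix $u$ and show that $u+s$ is good for almost each constant $s$. We apply Lemma \ref{lem-sard} of the appendix, in charts, to the equations in $(T,x,s)$
$$
\varphi(T,x,u)=x,\qquad (H+u)(x)+s=0,\qquad \int_0^TP\cdot Q'\,dt=0.
$$
For almost each $s$, any solution admits a variation $(\delta T,\delta x)$ which preserves the first and third equations to first order and satisfies $d(H+u)\cdot\delta x=-1$. The boundary terms in the variation of the action then cancel, and this variation is
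$$
\int_0^T(\delta P\cdot Q'-P'\cdot\delta Q)\,dt=T\,d(H+u)\cdot\delta x=-T\neq0.
$$
So there is no solution for these values of $s$.
\end{proof}

\section{Hidden Jacobi fields}\label{sec-hid}

We prove Propositions \ref{prop-meet} and \ref{prop-hid}. The force $-du$ plays the role of a control, and the argument is related to the fact that generic controls are non-singular \cite{So,Co}.

\begin{lem}\label{lem-con}
Let $O\subset\{\partial_pH\neq0\}$ be an open subset of a cotangent chart. Let $X,X_0,\ldots,X_d$ be vector fields on $O\times\Rm^l$ whose $q$-components are respectively $\partial_pH,0,\ldots,0$, and set
$$
X^u=X-\sum_i\partial_{q_i}u\,X_i.
$$
Let $f$ be a smooth function on $O\times\Rm^l$. For generic $u$, if $f$ vanishes on a non-trivial segment of integral curve of $X^u$, then $Xf$ and the $X_if$ vanish on this segment.
\end{lem}

\begin{proof}
Let $a(y)=(X_0f(y),\ldots,X_df(y))$ and $F_j(y,u)=((X^u)^jf)(y)$. By induction on $j\geq1$,
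$$
F_j(y,u)=-d^ju_q\big(a(y),\partial_pH,\ldots,\partial_pH\big)+\ldots,
$$
where the omitted terms are smooth functions of $y$ and of the $(j-1)$-jet of $u$ at $q$.

Fix a compact set $C\subset\{a\neq0\}$ and an integer $n>\dim(O\times\Rm^l)$. The potentials for which $F_1,\ldots,F_n$ have a common zero in $C$ form a closed set. Let $E$ be a finite dimensional space of potentials whose restrictions near the projection of $C$ are the polynomials of degree at most $n$. For each $u$, the triangular form above shows that $(y,v)\mapsto(F_j(y,u+v))_{1\leq j\leq n}$ is a submersion for $y$ near $C$ and $v\in E$. Its zero set has dimension less than $\dim E$, so it projects onto a null subset of $E$. Our closed set has therefore empty interior.

The set $\{a\neq0\}$ is a countable union of compact sets. For generic $u$, we conclude that $a=0$ on each segment where $f$ vanishes, and then $Xf=X^uf=0$ there.
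\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-meet}]
By Lemma \ref{lem-act}, generically the level is regular and each closed orbit has a segment in $\{\partial_pH\neq0\}$. If $H$ is generating and this segment avoids $\mG$, it is covered by a fixed countable family of $\sigma$-compact sets $\{f=0,(Vf,\partial_pf)\neq0\}$. By the Baire property, one of them contains a non-trivial subsegment. This is generically excluded by Lemma \ref{lem-con}, with $l=0$, $X=V$ and $X_i=\partial_{p_i}$.
\end{proof}

We now write the equations of hidden fields above a set $O$ as in Lemma \ref{lem-con}. With the notations $H_i=\partial_{p_i}H$ and $H_{ij}=\partial^2_{p_ip_j}H$, we define functions of $(x,\xi)\in O\times\Rm^{d+1}$, linear in $\xi$, by
$$
g=\sum_i\xi_iH_i,\qquad
\mu=\frac{\sum_{i,j}H_iH_{ij}\xi_j}{\sum_iH_i^2},\qquad
g_i=\sum_jH_{ij}\xi_j-\mu H_i.
$$
A hidden field has the form $Y=c(t)\theta'(t)+(0,\xi(t))$. It is tangent to the energy level if and only if $g=0$, and the linearized equation reads
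$$
c'\,\partial_pH=\partial^2_{pp}H\,\xi,\qquad \xi'=-\partial_qg-c'P'.
$$
The first equality means that $c'=\mu$ and that all the $g_i$ vanish. Adding the variable $z$, we set
$$
X_i=\partial_{p_i}-\mu\,\partial_{\xi_i},\qquad
W=\sum_i\big(H_i\,\partial_{q_i}-\partial_{q_i}g\,\partial_{\xi_i}+p_iH_i\,\partial_z\big),\qquad
X=W-\sum_i\partial_{q_i}H\,X_i.
$$
Hidden fields thus correspond to the integral curves of $X^u$ on which $g$ and the $g_i$ vanish. The following lemma is proved in Section \ref{sec-comp}.

\begin{lem}\label{lem-alg}
If $x\in\mG$, and if $g$, the $g_i$, and all their iterated derivatives along $X,X_0,\ldots,X_d$ vanish at $(x,\xi)$, then $\xi=0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop-hid}]
We cover $\mG$ by countably many sets $O$, and apply Lemma \ref{lem-con} to the countably many functions appearing in Lemma \ref{lem-alg}. For generic $u$, by induction on the number of derivatives, they all vanish along any hidden field. Then $\xi=0$ and $c'=\mu=0$, so the field is zero in $N$.
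\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sr}]
The Hamiltonian $H$ of the metric is of type (b) on $\Omega=T^*M-\mD^\perp$. Positive functions $\rho$ form an open subset of $C^\infty(M)$, and the flow of $H/\rho$ on its level $1$ is a time change of the flow of $H-\rho$ on its level $0$. So Theorem \ref{thm-1} applies. A horizontal segment is singular if and only if it carries a non-zero solution $\xi(t)\in\mD^\perp$ of the adjoint equation, see \cite[Chapter 5]{Mo}. Along an orbit, this equation is $\xi'=-\partial_qg$. Since $\xi\in\mD^\perp$ implies $g=0$ and $\partial^2_{pp}H\,\xi=0$, the field $(0,\xi)$ is then a hidden Jacobi field. We will see in Section \ref{sec-comp} that $\mG=\{\partial_pH\neq0\}$ in case (b), so Proposition \ref{prop-hid} excludes this.
\end{proof}

\section{Positive perturbations}\label{sec-pos}

We prove Theorem \ref{thm-3}. The effect of a positive perturbation on one fixed orbit is classical, and belongs to Krein's theory, see \cite[Chapter I]{Ek}. The point is to deal at the same time with the nearby orbits, although the pairs (orbit, potential) need not form a manifold. A similar difficulty arises for multiply covered minimal submanifolds, see \cite{Wh}.

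Let $F(y,u)\in\Rm^n$ be a smooth map on an open subset of $\Rm^n\times C^\infty(M)$. The \emph{nullity} of a zero is the dimension of $\ker\partial_yF$. A zero $(y,u)$ of positive nullity is \emph{removable} if there is a potential $v$ such that $F(y,u+sv)=0$ for small $s$, and such that $\partial_s\partial_yF(y,u+sv)_{|s=0}$ induces an isomorphism from the kernel to the cokernel of $\partial_yF(y,u)$.

\begin{prop}\label{prop-rem}
The removable zeros project onto a meager subset of $C^\infty(M)$.
\end{prop}

\begin{proof}
Let $(0,u_0)$ be a removable zero of nullity $\nu$, with associated potential $v$. It is enough to find a neighborhood of this point in which the zeros of nullity $\nu$ have a meager projection.

Choose linear coordinates $y=(a,b)$ and $F=(F_1,F_2)$, with $a$ and $F_1$ in $\Rm^\nu$, in which $\partial_yF(0,u_0)=\left[\begin{smallmatrix}0&0\\0&\Id\end{smallmatrix}\right]$. Solve $F_2=0$ locally as $b=b(a,u)$, and set $f(a,u)=F_1(a,b(a,u),u)$. The nearby zeros of nullity $\nu$ correspond to the solutions of
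\begin{equation}\label{eq-deg}
f=0,\qquad\partial_af=0.
\end{equation}
We denote by a dot the derivative in the direction $v$. Since $f(0,u_0+sv)=0$, we have $\ddot f(0,u_0)=0$. The formula $\partial_af=\partial_aF_1-\partial_bF_1(\partial_bF_2)^{-1}\partial_aF_2$ shows that $B:=\partial_a\dot f$ is equal to $\partial_a\dot F_1$ at $(0,u_0)$, hence is invertible there. We restrict to a product neighborhood on which $B$ is invertible and
\begin{equation}\label{eq-small}
\|B^{-1}\|^2\,\|\partial^2_{aa}f\|\,|\ddot f|<1.
\end{equation}

Fix $u$ in this neighborhood, and consider the potentials $u+sv$ for small $s$. By Lemma \ref{lem-sard} applied to $f$, for almost each $s$, all solutions of \eqref{eq-deg} satisfy $\dot f=0$. They are thus zeros of the map $(\partial_af,\dot f)$. By Lemma \ref{lem-sard} applied to this map, for almost each $s$, there exists at each solution a vector $a'$ such that
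$$
\partial^2_{aa}f\cdot a'+B=0,\qquad Ba'+\ddot f=0.
$$
Then $\Id=B^{-1}\big(\partial^2_{aa}f\cdot B^{-1}\ddot f\big)$, which contradicts \eqref{eq-small}. So \eqref{eq-deg} has no solution at $u+sv$ for almost each small $s$. The projection of the solutions of \eqref{eq-deg} is an $F_\sigma$ with empty interior.
\end{proof}

Consider an orbit segment of $H+u$, $u\in\mR$, and a straight chart, away from the ends, one of whose branches lies in $\mG$. Let
\begin{equation}\label{eq-v}
v=\chi\,|q_*|^2,
\end{equation}
where $\chi\geq0$ is compactly supported in the chart and is not identically zero on the axis. The segment is an orbit of $H+u+sv$ for all $s$, with the same energy. The quadratic form $h_2$ of Lemma \ref{lem-var} is the integral of $\chi|\delta q_*|^2$ over all branches. By Proposition \ref{prop-hid}, it is positive definite on $N$. Its Hamiltonian vector field is a linear map $S$ of $N$ such that
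\begin{equation}\label{eq-pos}
\omega(SY,Y)=2h_2(Y)>0\quad\text{for }Y\neq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-3}, closed orbits]
The closed orbits of zero energy are the zeros of countably many maps $F(y,u)=\Psi(y,u)-y$. Here $\Psi$ is a return map, and the coordinates $y$ are the restrictions of fixed functions to the restricted section. By Proposition \ref{prop-rem}, it is enough to show that a degenerate orbit which meets $\mG$ gives a removable zero when $u\in\mR$.

Lemma \ref{lem-arc} provides a potential \eqref{eq-v}. Let $\Phi$ be the linearized return map and $\mK=\ker(\Phi-\Id)$. The image of $\partial_yF=\Phi-\Id$ is the symplectic orthogonal $\mK^\omega$, and $\partial_s\partial_yF=\Phi S$. For $Y\neq0$ in $\mK$, we have $\omega(\Phi SY,Y)=\omega(SY,Y)>0$. The induced map $\mK\to N/\mK^\omega$ is therefore injective, hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}, invariant manifolds]
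Consider two hyperbolic closed orbits $\theta_\pm$ and their continuations. In restricted sections, we write as graphs the local unstable manifold of $\theta_-$ and the local stable manifold of $\theta_+$. This gives a parametrization $\gamma_-(y,u)$, $y\in\Rm^d$, of the first and an equation $\gamma_+(\cdot,u)=0$ of the second, where $\gamma_+$ is a submersion to $\Rm^d$. The connecting segments are the zeros of maps
$$
F(y,u)=\gamma_+\big(\Psi(\gamma_-(y,u),u),u\big),
$$
where $\Psi$ is a transition map, and countably many such maps account for all orbits $\theta_\pm$ and all connecting segments. The intersection is transverse when the nullity is zero. Let $u\in\mR$, and let $\theta$ be a non-transverse connecting orbit, which is then different from $\theta_\pm$. We assume for instance that $\theta_+$ meets $\mG$, and show that a long enough segment of $\theta$ gives a removable zero.

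We claim that some point of $\theta$ belongs to $\mG$ and projects outside of the projections of $\theta_\pm$. Take a straight chart for the union of these two closed curves, with a branch of $\theta_+$ in $\mG$, and a restricted section centered on that branch. The orbit $\theta$ meets this section at points $y_n\neq0$ converging to $0$. If the claim is false, the coordinate $q_*$ of $\varphi(t,y_n,u)$ vanishes for large $n$ and for $t$ in a fixed interval around $0$. A limit point of $y_n/|y_n|$ is then a non-zero hidden field along $\theta_+$, which contradicts Proposition \ref{prop-hid}.

The orbit $\theta$ comes above a small neighborhood of the projection of such a point only during a bounded interval of time. Lemma \ref{lem-arc} thus gives a potential \eqref{eq-v}, for the whole of $\theta$, whose support avoids the projections of $\theta_\pm$. We take a segment of $\theta$ whose ends are very close to $\theta_\pm$. Near these ends, the local invariant manifolds of $H+u+sv$ do not depend on $s$. Let $\Lambda_\pm\subset N$ be their tangent spaces, which are Lagrangian. The map $\partial_yF$ is identified with the projection $\Lambda_-\to N/\Lambda_+$. Its kernel is $\mK=\Lambda_-\cap\Lambda_+$, its cokernel is $N/\mK^\omega$, and $\partial_s\partial_yF$ is induced by $S$. By \eqref{eq-pos}, the zero is removable.
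\end{proof}

\section{Words in symplectic matrices}\label{sec-word}

In this section and the next one, $N$ is a symplectic vector space of dimension $2d$, and $\mP_l$ is the space of homogeneous polynomials of degree $l$ on $N$. We say that a linear map $G$ has factor $c$ if $G^*\omega=c\,\omega$.

We are given non-zero numbers $\lambda_1=1,\lambda_2,\ldots,\lambda_m$, with signs $\epsilon_j$, and we set $\lambda_{m+1}=\lambda_1$. We are also given linear maps $G_1,\ldots,G_m$ which satisfy:
\begin{itemize}
\item[$(*)$] $G_j$ has factor $c_j=\lambda_j/\lambda_{j+1}$. If $c_j<0$, then $N$ is the sum of two Lagrangian eigenspaces of $G_j$, with eigenvalues $1$ and $c_j$.
\end{itemize}
For $A\in\Sp(N)$, we define $w_1=\Id$ and $w_{j+1}=G_jA^{\epsilon_j}w_j$, and then
$$
w=w_{m+1}=G_mA^{\epsilon_m}\cdots G_1A^{\epsilon_1},\qquad
W_j=\begin{cases}w_j&\text{if }\epsilon_j=1,\\A^{-1}w_j&\text{if }\epsilon_j=-1.\end{cases}
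$$
The reversible orbits of \cite{B24} lead to the word $G_2A^{-1}G_1A$, with two antisymplectic involutions. For $l=2$, the next statement is reminiscent of Borel's theorem on the dominance of word maps \cite{Bo}, which concerns words without constants.

\begin{prop}\label{prop-word}
For each $l\geq2$, and for $A$ in an open and dense subset of $\Sp(N)$, the linear map
$$
\mP_l\times\mP_l\ni(f,g)\longmapsto\sum_{j=1}^m|\lambda_j|\,f\circ W_j+g\circ w-g\in\mP_l
$$
is onto.
\end{prop}

\begin{proof}
This map depends polynomially on $A$ and $\Sp(N)$ is connected, so it is enough to find one suitable $A$. We set $i'=2d+1-i$ and take coordinates such that $\omega=\sum_{i\leq d}dx_i\wedge dx_{i'}$. Let $\sigma$ be the involution which exchanges $x_i$ and $x_{i'}$ for each $i$. It has factor $-1$. We choose rationally independent numbers $\gamma_1>\cdots>\gamma_d>0$, set $\gamma_{i'}=-\gamma_i$, and consider
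$$
A=aD^2b,\qquad D=\mathrm{diag}(t^{\gamma_1},\ldots,t^{\gamma_{2d}}),
$$
with $a,b\in\Sp(N)$ fixed and $t$ large. Since $\sigma D\sigma=D^{-1}$, we have $A^{\epsilon_j}=a_jD^2b_j$, where $(a_j,b_j)$ is $(a,b)$ if $\epsilon_j=1$ and $(b^{-1}\sigma,\sigma a^{-1})$ otherwise. The matrices $B_j=b_{j+1}G_ja_j$ have factor $|c_j|$ and do not depend on $t$.

\emph{Choice of $a$ and $b$.} We want all the leading principal minors of all the $B_j$ to be non-zero. These minors are polynomials on the connected group $\Sp(N)^2$, so it is enough to achieve this for each $j$ separately. If $c_j>0$, then $B_j$ is $bG_ja$ or $\sigma a^{-1}G_jb^{-1}\sigma$, and can be made scalar. If $c_j<0$, then $B_j$ is $\sigma a^{-1}G_ja$ or $bG_jb^{-1}\sigma$. The group $\Sp(N)$ is transitive on pairs of transverse Lagrangian subspaces. By $(*)$, we can conjugate $G_j$ to the map equal to $1$ on $\ker(\sigma-\Id)$ and to $c_j$ on $\ker(\sigma+\Id)$. Then $B_j$ is a symmetric matrix with eigenvalues $1$ and $-c_j>0$, and its principal minors are positive.

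\emph{Diagonalization.} Set $U_j=Db_jw_j$ and $L_j=DB_jD$, so that
$$
U_{j+1}=L_jU_j,\qquad U_{m+1}=U_1w.
$$
By our choice, $B_j$ is the product of a lower unipotent, an invertible diagonal, and an upper unipotent matrix. Conjugating the first by $D$ and the last by $D^{-1}$, we get, as $t\to\infty$,
\begin{equation}\label{eq-L}
L_j=(\Id+o(1))\;\mathrm{diag}\big(\beta_{ji}\,t^{2\gamma_i}\big)_i\;(\Id+o(1)),\qquad\beta_{ji}\neq0.
\end{equation}
Consider in the Grassmannian a small closed ball around the span of the first $i$ axes. For large $t$, each $L_j$ maps this ball into itself. By Brouwer's theorem, it contains planes $E_1,\ldots,E_m,E_{m+1}=E_1$ such that $L_jE_j=E_{j+1}$. The inverses $L_j^{-1}$ give in the same way a cycle of planes close to the span of the last $2d-i+1$ axes. By intersection, we get a cycle of lines close to the $i$-th axis. There are thus matrices $C_j=\Id+o(1)$, with $C_{m+1}=C_1$, such that
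$$
\Delta_j=C_{j+1}^{-1}L_jC_j
$$
is diagonal. This matrix also has the form \eqref{eq-L}. Computing its leading principal minors by the Cauchy-Binet formula, we see that its $i$-th entry is equivalent to $\beta_{ji}t^{2\gamma_i}$.

The eigenvalues $\rho_i$ of $w$ are therefore equivalent to non-zero multiples of $t^{2m\gamma_i}$. Their moduli are strictly decreasing and $w$ is symplectic, so $\rho_{i'}=1/\rho_i$. The columns of $C_j$ are the corresponding eigenvectors of the symplectic matrix $U_jwU_j^{-1}$. After multiplying them by numbers tending to $1$, we can assume that $C_j$ is symplectic. Then $\Delta_j$ has factor $|c_j|$.

\emph{Surjectivity.} We use the coordinates $x=C_1^{-1}U_1Y$ of $Y\in N$. In these coordinates $w$ is diagonal, and $U_jY=C_j\Delta_{j-1}\cdots\Delta_1x$. Call resonant the monomials which are products of the $x_ix_{i'}$, and denote by $[\,\cdot\,]$ the projection of $\mP_l$ which keeps only these monomials. Since the $\gamma_i$, $i\leq d$, are rationally independent, the polynomials $g\circ w-g$ fill the kernel of this projection when $t$ is large.

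Let $F\in\mP_l$ be a combination of resonant monomials, and let $f(Y)=F(DbY)$. The matrix $DbW_j$ is equal to $U_j$ if $\epsilon_j=1$ and to $\sigma U_j$ otherwise. Since $F\circ\sigma=F$, we have $f(W_jY)=F(U_jY)$ in both cases. The diagonal matrix $\Delta_{j-1}\cdots\Delta_1$ multiplies each $x_ix_{i'}$ by its factor $1/|\lambda_j|$. Hence
$$
\Big[\sum_j|\lambda_j|\,f\circ W_j\Big]=\sum_j|\lambda_j|^{1-l/2}\,[F\circ C_j].
$$
As $t\to\infty$, this linear function of $F$ converges to the multiplication by the positive number $\sum_j|\lambda_j|^{1-l/2}$. It is thus invertible for large $t$.
\end{proof}

\section{A bilinear control system}\label{sec-bil}

Let $I$ be an open interval, and let $\iota(r):\Rm^d\to N$, $r\in I$, be a smooth family of linear maps with Lagrangian images. We define $n(r):N\to\Rm^d$ by $\eta\cdot n(r)Y=\omega(Y,\iota(r)\eta)$, and we assume:
\begin{itemize}
\item[$(**)$] The images of the $\iota(r)$, for $r$ in any non-empty open subinterval of $I$, span $N$.
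\end{itemize}
Let $K(r)$ be a smooth curve of symmetric $d\times d$ matrices, compactly supported in $I$. We denote by $A_r(K)\in\Sp(N)$ the solution of
\begin{equation}\label{eq-A}
\partial_rA_r=-\iota(r)K(r)n(r)A_r
\end{equation}
which is equal to $\Id$ on the left of the support of $K$, and by $A(K)$ its value on the right of this support. Let $\mP_l(K)\subset\mP_l$ be the span of the polynomials
\begin{equation}\label{eq-pol}
Y\longmapsto\big(\eta\cdot n(r)A_r(K)Y\big)^l,\qquad r\in I,\ \eta\in\Rm^d.
\end{equation}
The equality $\mP_l(K)=\mP_l$ is a form of the general position condition of \cite{KT,CM}. The next statement replaces the perturbation lemmas of \cite{RR,AB2}.

\begin{prop}\label{prop-bil}
Let $\mathcal A\subset\Sp(N)$ be dense and let $k\geq1$. There are arbitrarily $C^\infty$-small curves $K$ such that $A(K)\in\mathcal A$ and $\mP_l(K)=\mP_l$ for $2\leq l\leq k+1$.
\end{prop}

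\begin{proof}
We identify $\mathfrak{sp}(N)$ with $\mathrm{Sym}^2N$, the square $a^2$ being the map $Y\mapsto\omega(Y,a)a$. Then $\iota(r)\eta\eta^Tn(r)=(\iota(r)\eta)^2$ and $[a^2,b^2]=-2\omega(a,b)\,ab$.

We first show that the squares $(\iota(r)\eta)^2$, for $r$ in any subinterval, generate a Lie algebra $\mathfrak g$ equal to $\mathfrak{sp}(N)$. Let $E\subset N$ be maximal among the subspaces which contain the image of one of these $\iota(r)$ and satisfy $\mathrm{Sym}^2E\subset\mathfrak g$. Suppose that $a^2\in\mathfrak g$ and $a\notin E$. Since $E$ contains a Lagrangian subspace, $\omega(a,b)\neq0$ for $b$ in a dense subset of $E$. The bracket formula gives $ab\in\mathfrak g$ for all $b\in E$, and $E+\Rm a$ contradicts the maximality. So $E$ contains all the vectors $\iota(r)\eta$ under consideration, and $E=N$ by $(**)$.

Let now $l=k+1$. For $\rho\in I$, let $S_\rho$ be the span of the polynomials \eqref{eq-pol} for all $r>\rho$ and all $K$ supported on the right of $\rho$. These spaces are non-zero and non-increasing in $\rho$, so they are equal to a fixed space $S$ for $\rho\geq\rho_0$. If $K$ is supported in $]\rho_0,\rho[$ and $\tilde K$ on the right of $\rho$, then
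\begin{equation}\label{eq-cat}
A_r(K+\tilde K)=A_r(\tilde K)A(K)\quad\text{for }r>\rho.
\end{equation}
So $S$ is invariant under composition with $A(K)$. Differentiating at $K=0$, we find that it is invariant under the infinitesimal action of the $(\iota(r)\eta)^2$, $r>\rho_0$, hence under $\mathfrak{sp}(N)$. The representation of $\mathfrak{sp}(N)$ on $\mP_l$ is irreducible. We conclude that $S_\rho=\mP_l$ for each $\rho$.

Choose $K_0$ which maximizes $\dim\mP_l(K_0)$. Choose $\rho$, on the right of its support, such that the times $r<\rho$ suffice to span $\mP_l(K_0)$. If this space were not $\mP_l$, the equality $S_\rho=\mP_l$ and \eqref{eq-cat}, written for $K_0$, would give a curve $\tilde K$ such that $\mP_l(K_0+\tilde K)$ is strictly larger. So $\mP_l(K_0)=\mP_l$.

This equality is expressed by the non-vanishing of a determinant involving finitely many matrices $A_r$, and $A_r(sK_0)$ is analytic in $s$. It thus holds for $K_1=sK_0$ with $s$ arbitrarily small, and for all $K$ near $K_1$. Taking derivatives of polynomials, it implies the same equality in lower degrees. Finally,
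$$
A^{-1}\,dA\cdot\delta K=-\int_IA_r^{-1}\iota(r)\,\delta K(r)\,n(r)A_r\,dr,
$$
and the quadratic Hamiltonians of these linear maps fill $\mP_2(K_1)=\mP_2$. The map $K\mapsto A(K)$ is therefore a submersion at $K_1$, on a suitable finite dimensional space, and we can find $K$ near $K_1$ with $A(K)\in\mathcal A$.
\end{proof}

\section{The return map of orbits with several branches}\label{sec-ret}

We prove Theorem \ref{thm-4}. Transversality at $u$ means that $(g,v)\mapsto g\psi(u+v)g^{-1}$ is a submersion at $(\Id,0)$, for $v$ in some finite dimensional space. This is an open condition. It does not depend on the section, since a change of section conjugates $\psi(u)$ by a jet which depends smoothly on $u$. As $\mU$ can be replaced by any of its open subsets, it is enough to find one transverse point.

Consider the pairs $(u,t)$, $u\in\mU$, such that $\theta_u(t)\in\mG$ and such that $Q_u(t)$ is an ordinary point of the closed curve $Q_u$. By Lemma \ref{lem-arc} and its proof, they form a non-empty open set, on which the multiplicity is upper semi-continuous. The minimal multiplicity $m$ is thus reached on an open set, hence at a pair with $u\in\mR$. We fix this $u$, write $\theta=\theta_u$, and denote the period by $T$.

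We take a small straight chart $I\times\Bm$ at $Q(t)$. Its $m$ branches are given by $Q(\tau_j(r))=(r,0)$. We choose the coordinate $r$ and the origin of time so that the first branch is contained in $\mG$, $\tau_1'=1$, and
$$
0<\tau_1(I)<\cdots<\tau_m(I)<T.
$$
We place the section at $\theta(0)$, outside of the chart. Reducing the chart, for $\tilde u$ near $u$, the curve $Q_{\tilde u}$ crosses it along $m$ graphs over $I$, and the first one still lifts to $\mG$. Since $m$ is minimal, \emph{these $m$ graphs coincide for all $\tilde u$ near $u$.}

Let $N$ be the space of Jacobi fields along $\theta:\Rm\to\Omega$, modulo $\theta'$. The linearized return map is given by $(\Phi Y)(t)=Y(t+T)$. For $Y\in N$, let $n_j(r)Y\in\Rm^d$ be the $q_*$-component of $Y(\tau_j(r))$. For $\eta\in\Rm^d$, let $\iota_j(r)\eta\in N$ be the Jacobi field whose value at time $\tau_j(r)$ is the vertical vector $\delta p=(0,\eta)$. The image of $\iota_j(r)$ is Lagrangian, and
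$$
\omega(Y,\iota_j(r)\eta)=\eta\cdot n_j(r)Y.
$$
Since $u\in\mR$, the function $n_1(r)Y$ vanishes on an interval only if $Y=0$. In other words, $\iota_1$ satisfies $(**)$.

The conjugacy in the next lemma is obtained in \cite[Sections 7 and 8]{B24} for two branches of a convex Hamiltonian. The proof given there inverts the fiberwise Hessian, which we cannot do.

\begin{lem}\label{lem-conj}
After reducing $I$, each $\tau_j'$ is a constant $\lambda_j$, and there are linear maps $R_1=\Id,R_2,\ldots,R_m$ of $N$, of factors $\lambda_j$, such that
\begin{equation}\label{eq-R}
n_j(r)R_j=n_1(r),\qquad R_j\iota_1(r)=\lambda_j\iota_j(r).
\end{equation}
Moreover, the maps $G_j=R_{j+1}^{-1}R_j$ for $j<m$, and $G_m=\Phi R_m$, satisfy $(*)$.
\end{lem}

\begin{proof}
The linear spaces
$$
\Gamma_j=\{(Y,\tilde Y)\in N\times N: n_1(r)Y=n_j(r)\tilde Y\text{ for all }r\in I\}
$$
can only grow when $I$ is reduced. We reduce $I$ so that no further reduction changes them.

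Let $f:I\to\Rm^d$ be smooth and compactly supported, and let $v=-\chi(q_*)f(r)\cdot q_*$, where $\chi$ is compactly supported in $\Bm$ and equal to $1$ near $0$. The displacement $Z(t)=\partial_s\theta_{u+sv}(t)_{|s=0}$ solves $Z'=dV_u\cdot Z+(0,-dv)$. It is tangent to the energy level because $v\circ Q=0$. Let $Y^t\in N$ be the Jacobi field which takes the value $Z(t)$ at time $t$. By variation of constants, $Y^t$ is constant between the branches, and
$$
\partial_rY^{\tau_j(r)}=\tau_j'(r)\,\iota_j(r)f(r).
$$
Moreover, $Z$ is $T$-periodic modulo $\theta'$, so $\Phi Y^T=Y^0$. Let $Y_j^-$ and $Y_j^+$ be the values of $Y^{\tau_j(r)}$ on the left and on the right of the support of $f$. They depend linearly on $f$.

The perturbed branches coincide, so the $q_*$-component of $Z(\tau_j(r))$ does not depend on $j$. We use this on each side of the support of $f$. In view of our choice of $I$, we get
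\begin{equation}\label{eq-pm}
(Y_1^-,Y_j^-)\in\Gamma_j,\qquad(Y_1^+,Y_j^+)\in\Gamma_j.
\end{equation}
The difference $\int_I(\iota_1f,\tau_j'\iota_jf)\,dr$ belongs to $\Gamma_j$ for each $f$. Hence $(\iota_1(r)\eta,\tau_j'(r)\iota_j(r)\eta)\in\Gamma_j$ for all $r$ and $\eta$. By $(**)$, the first projection $\Gamma_j\to N$ is onto and the second one is injective. So $\Gamma_j$ is the graph of an isomorphism $R_j$, such that $n_jR_j=n_1$ and $R_j\iota_1=\tau_j'\iota_j$. For all $Y$,
$$
\omega(R_jY,R_j\iota_1(r)\eta)=\tau_j'(r)\,\eta\cdot n_j(r)R_jY=\tau_j'(r)\,\omega(Y,\iota_1(r)\eta).
$$
Thus $\tau_j'(r)$ is one of the finitely many numbers $\lambda$ for which $R_j^*\omega-\lambda\omega$ is degenerate. By continuity it is a constant $\lambda_j$, and by $(**)$ the map $R_j$ has factor $\lambda_j$.

It remains to check the second part of $(*)$. The field $Y^t$ leaves the branch $j$ with the value $Y_j^{\epsilon_j}$, and enters the next one with the value $Y_{j+1}^{-\epsilon_{j+1}}$. By \eqref{eq-pm}, and by periodicity when $j=m$, we obtain
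$$
G_jY_1^{\epsilon_j}=Y_1^{-\epsilon_{j+1}}.
$$
Let $E^\pm\subset N$ be the linear spaces described by $Y_1^\pm$ as $f$ varies. Since $Y_1^+-Y_1^-=\int_I\iota_1f\,dr$, we have $E^++E^-=N$. If $\epsilon_{j+1}=-\epsilon_j$, then $G_j$ is the identity on $E^{\epsilon_j}$ and has a negative factor $c_j$, so $E^{\epsilon_j}$ is isotropic. A cyclic sequence of signs which changes in one direction also changes in the other. So $E^+$ and $E^-$ are then both isotropic, hence both Lagrangian. Being the identity on the Lagrangian space $E^{\epsilon_j}$, the map $G_j$ acts as $c_j$ on the quotient. As $c_j\neq1$, it has a complementary eigenspace with eigenvalue $c_j$, which is Lagrangian because $c_j^2\neq c_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
We use Section \ref{sec-bil} with $\iota=\iota_1$, and consider the potential
$$
v_K=\tfrac12\chi(q_*)\,q_*\cdot K(r)q_*.
$$
It preserves the orbit $\theta$, so $\theta_{u+v_K}=\theta$ for small $K$. As above, we represent a Jacobi field of $H+u+v_K$ by a curve $Y^t\in N$, with $Y^0=Y$. This curve is constant between the branches and, by \eqref{eq-R},
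$$
\partial_rY^{\tau_j(r)}=-\lambda_j\,\iota_jKn_j\,Y^{\tau_j(r)}=-R_j\,\iota_1Kn_1\,R_j^{-1}Y^{\tau_j(r)}.
$$
This is equation \eqref{eq-A}, conjugated by $R_j$. Crossing the branch $j$ in the direction of time thus multiplies $Y^t$ by $R_jA^{\epsilon_j}R_j^{-1}$, where $A=A(K)$. In the notations of Section \ref{sec-word}, the linearized return map of $H+u+v_K$ is the word $w$, and
\begin{equation}\label{eq-W}
n_j(r)Y^{\tau_j(r)}=n_1(r)A_r(K)W_jY.
\end{equation}
By Proposition \ref{prop-bil}, we can choose $K$ small such that, for $2\leq l\leq k+1$, we have $\mP_l(K)=\mP_l$ and the conclusion of Proposition \ref{prop-word} holds for $A$. We claim that $\psi$ is transverse to the conjugacy class at $u+v_K$.

Let $\Psi$ be the return map for this potential. We identify the tangent space of $\J^k$ at its jet with $\mP_2\oplus\cdots\oplus\mP_{k+1}$, by associating to a variation $\Psi_s$ the Taylor polynomial of the Hamiltonian of $d\Psi^{-1}\cdot\partial_s\Psi_s$. The conjugacy by the flow of $g\in\mP_l$ gives $g\circ\Psi-g$, which is $g\circ w-g$ up to terms of higher degree.

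Next, consider the potential $\chi(q_*)\beta(r)(\eta\cdot q_*)^l$, with $\beta$ compactly supported in $I$. By Lemma \ref{lem-var} and \eqref{eq-W}, it gives, up to terms of higher degree,
$$
\sum_j|\lambda_j|\,f\circ W_j,\qquad\text{where}\quad f(Y)=\int_I\beta(r)\big(\eta\cdot n_1(r)A_r(K)Y\big)^l\,dr.
$$
These polynomials $f$ span $\mP_l(K)=\mP_l$. By Proposition \ref{prop-word}, each element of $\mP_l$ is thus obtained, up to terms of higher degree, from a potential and a conjugacy. A descending induction on $l$ shows that the whole tangent space is obtained.
\end{proof}

\section{Some computations of brackets}\label{sec-comp}

We give here the two proofs which were postponed, with the notations of Section \ref{sec-hid}.

\begin{proof}[Proof of Lemma \ref{lem-alg}]
We work with germs at the point $y=(x,\xi,z=0)$. Let $\mI$ be the set of germs of functions which vanish at $y$ together with all their iterated derivatives along $X,X_0,\ldots,X_d$. It is an ideal, which contains $g$ and the $g_i$. It is stable under the $X_i$, under $W$, and under their brackets. We write $\equiv$ for equality modulo $\mI$, applied to the coefficients in the case of one-forms. The Lie derivatives $L$ along the same fields preserve this relation.

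We first prove that $X_i\mu\equiv0$. We have
$$
[X_i,X_j]=(X_j\mu)\,\partial_{\xi_i}-(X_i\mu)\,\partial_{\xi_j}.
$$
Applying this to $g$ gives $(X_j\mu)H_i\equiv(X_i\mu)H_j$. Since $\partial_pH\neq0$, there is a germ $\rho$ such that $X_i\mu\equiv\rho H_i$ for all $i$. Applying the same bracket to $g_l$ then gives
$$
\rho\;g_l(\,\cdot\,,H_je_i-H_ie_j)\equiv0,
$$
where $(e_i)$ is the canonical basis. The vectors $H_je_i-H_ie_j$ span the hyperplane orthogonal to $\partial_pH$. Since $x$ is curved, the $g_l(x,\cdot)$ do not all vanish on this hyperplane. One of the factors of $\rho$ above is thus invertible, and $\rho\equiv0$.

We now prove that $\nu:=W\mu\equiv0$. Consider the one-forms
$$
\kappa=dz-p\cdot dq,\qquad\zeta=\xi\cdot dq-\mu\kappa.
$$
We have $\kappa(W)=0$, $\zeta(X_i)=0$, $\zeta(W)=g\equiv0$, and
$$
L_{X_i}\kappa=-dq_i,\quad L_{X_i}(\xi\cdot dq)=-\mu\,dq_i,\quad
L_W\kappa=\partial_pH\cdot dp,\quad L_W(\xi\cdot dq)=\partial_pg\cdot dp.
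$$
It follows that
$$
L_{X_i}\zeta=-(X_i\mu)\kappa\equiv0,\qquad L_W\zeta=\sum_ig_i\,dp_i-\nu\kappa\equiv-\nu\kappa.
$$
The brackets $Z_i=[X_i,W]$ therefore satisfy
$$
dq_j(Z_i)=H_{ij},\quad\kappa(Z_i)=H_i,\quad\zeta(Z_i)\equiv0,\quad
L_{Z_i}\zeta\equiv\nu\,dq_i-(X_i\nu)\kappa.
$$
Since $(L_{Z_i}\zeta)(Z_j)+(L_{Z_j}\zeta)(Z_i)=Z_i(\zeta(Z_j))+Z_j(\zeta(Z_i))\equiv0$, we obtain
$$
2\nu H_{ij}\equiv(X_i\nu)H_j+(X_j\nu)H_i.
$$
As $x$ is curved, there is a germ of map $\eta$ such that $\sum\eta_iH_i=0$ and such that $\sum H_{ij}\eta_i\eta_j$ is invertible. Multiplying by $\eta_i\eta_j$ and summing gives $\nu\equiv0$.

We now have $L_Z\zeta\equiv0$ and $\zeta(Z)\equiv0$ for $Z=W,X_0,\ldots,X_d$. The formula $\zeta([Z,\tilde Z])=Z(\zeta(\tilde Z))-(L_Z\zeta)(\tilde Z)$ shows by induction that $\zeta$ vanishes at $y$ on all the iterated brackets of these fields. When the variable $\xi$ is forgotten, $X_i$ projects to $\partial_{p_i}$, and $W$ projects to $\hat V$ plus a vertical field. The form $\zeta$ has no term in $d\xi$, and $x$ is a Hörmander point. So $\zeta=0$ at $y$, which means that $\mu=0$ and $\xi=0$.
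\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ex}]
We treat (a) and (b) together, with $\mD=TM$ in case (a). Let $E_1,\ldots,E_n$ be a local frame of $\mD$, where necessarily $n\geq2$. We complete the functions $y_i=p\cdot E_i$ into coordinates on the fibers, so that $H=h(q,y)$. Modulo vertical fields,
$$
\hat V=\sum_i\partial_{y_i}h\,(E_i+y_i\partial_z),\qquad
[\partial_{y_j},\hat V]=\sum_i\partial^2_{y_iy_j}h\,(E_i+y_i\partial_z)+\partial_{y_j}h\,\partial_z.
$$
Near a point where the bordered Hessian of $h$ is invertible, $\partial_z$ and the $E_i$ are thus combinations, with smooth coefficients, of these fields and of vertical ones. Since $\mD$ is bracket generating, this point is a Hörmander point. It is curved because $\partial^2_{yy}h$ is non-degenerate on $\ker\partial_yh$, which has dimension $n-1\geq1$. If $h$ is convex, its bordered Hessian is invertible as soon as $\partial_yh\neq0$, and then $\mG=\{\partial_pH\neq0\}$. This proves (a) and (b).

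For (c), we work above a connected chart. For each $p$, let $Z(p)=(\partial_pH,p\cdot\partial_pH)(\cdot,p)$, seen as a vector field in the variables $(q,z)$. A covector which annihilates $\hat V$, the vertical fields and their brackets at $(q,\bar p,0)$ has the form $\alpha\cdot dq-\mu\,dz$. It annihilates the fields $\partial_p^\beta Z(\bar p)$ and their iterated brackets. These are the Taylor coefficients of the analytic maps
$$
(p^1,\ldots,p^n)\longmapsto[Z(p^1),[Z(p^2),\ldots,Z(p^n)]\ldots](q),
$$
so the covector annihilates all the values of these maps. In particular, $(\alpha-\mu p)\cdot\partial_pH(q,p)=0$ for all $p$. If $\mu\neq0$, then $H(q,\cdot)$ is constant on the rays starting from $\alpha/\mu$, hence constant. All the fields $\partial_pH(\cdot,p)$ then vanish at $q$, and so do their brackets, which is excluded. So $\mu=0$, and the bracket hypothesis gives $\alpha=0$. Every point is a Hörmander point.

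Suppose that no point is curved. The regular level sets of $H(q,\cdot)$ are then locally hyperplanes. By analyticity, $H(q,\cdot)$ is constant on these entire hyperplanes, which must be parallel since different levels are disjoint. The vectors $\partial_pH(q,p)$ are thus collinear for each $q$, and this contradicts the bracket hypothesis. So one of the analytic functions
$$
f=\partial^2_{pp}H\,(H_je_i-H_ie_j,\ H_le_n-H_ne_l)
$$
is not identically zero. It vanishes on $\{\partial_pH\neq0\}-\mG$. Let $x$ be a zero of $f$. Since $f$ is not flat at $x$, and since $V$ and the $\partial_{p_i}$ are bracket generating, some iterated derivative of $f$ along these fields is not zero at $x$. Taking one of minimal order, we find an iterated derivative $\tilde f$ such that $\tilde f(x)=0$ and $(V\tilde f(x),\partial_p\tilde f(x))\neq0$. There are countably many functions $\tilde f$, so $\{f=0\}$ is thin.
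\end{proof}

\section{Two counterexamples}\label{sec-cex}

\begin{proof}[Proof of Proposition \ref{prop-cex}]
For the first example, we start on $M=(\Rm/2\pi\Zm)^2$ with
$$
H_0=p_0+U(q),\qquad U=\cos q_0+\cos q_1+\cos q_0\sin q_1.
$$
The flow of $H_0+u$ satisfies $q_0'=1$ and $q_1'=0$. For small $u$, the average of $U+u$ over $q_0$ is close to $\cos q_1$, so it has a critical point near $q_1=0$. Above the corresponding circle, all the orbits of zero energy are closed. Their momenta are the curves $P_u(t)+(0,c)$, $c\in\Rm$, where $P_u$ is $C^2$-close to $(-1-\cos t,-\sin t)$. These orbits are degenerate.

The times at which the first coordinate of $P_u$ is within $\epsilon\leq1$ of a given number form at most two intervals of the circle, of length $O(\sqrt\epsilon)$. So the values of $c$ for which the curve meets a given disc of radius $\epsilon$ have measure $O(\sqrt\epsilon)$, uniformly in the disc. We choose disjoint open discs of radii $\epsilon_n$, with dense union in $\Rm^2$, such that $\sum\sqrt{\epsilon_n}<\infty$. Let $h_n(p)$ be a standard bump function on the $n$-th disc, analytic in this disc and with a non-degenerate maximum at its center, scaled so that $\|h_n\|_{C^n}\leq2^{-n}$. We set
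$$
H=H_0+\sum_nh_n(p).
$$
In each disc, the determinant of the bordered Hessian is analytic, and it is not zero at the center. So $\mG$ is dense in each fiber. However, for each small $u$, and for $c$ outside of a set of finite measure, the curve $P_u+(0,c)$ avoids all the discs. The function $H-H_0$ is flat along the corresponding orbit, which is thus a degenerate closed orbit of $H+u$.

For the second example, we take $M=\Rm/2\pi\Zm\times\Rm^2$ and
$$
H=p_0+\tfrac12(q_1p_2-q_2p_1)+(q_1^2+q_2^2)|p|^2.
$$
This Hamiltonian is convex outside of the set $\{q_1=q_2=0\}$, which is invariant for each $u$. On the zero energy level of this set, we have $p_0=-u$ and
$$
q_0'=1,\qquad p_1'=-p_2/2-\partial_{q_1}u,\qquad p_2'=p_1/2-\partial_{q_2}u.
$$
The return map acts on $(p_1,p_2)$ as an affine map with linear part $-\Id$. Its fixed point is a closed orbit with multiplier $-1$.
\end{proof}

\appendix

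\section{A variant of Sard's theorem}

We have used the following elementary form of the parametric transversality theorem, in which no transversality is assumed.

\begin{lem}\label{lem-sard}
Let $f(y,s)$ be a smooth map from an open subset of $\Rm^n\times\Rm$ to $\Rm^l$. For almost each $s$, the vector $\partial_sf(y,s)$ belongs to the image of $\partial_yf(y,s)$ at all the zeros $y$ of $f(\cdot,s)$.
\end{lem}

\begin{proof}
Let $Z_\rho$ be the set of zeros at which $df$ has rank $\rho$. Near a point of $Z_\rho$, choose $\rho$ components of $f$ with independent differentials. Their common zeros form a submanifold $S$, which locally contains $Z_\rho$, and whose tangent space at the points of $Z_\rho$ is $\ker df$. Countably many such submanifolds cover each $Z_\rho$. By Sard's theorem, almost each number is a regular value of the coordinate $s$ on all of them. For such a value, $\ker df$ contains a vector of the form $(y',1)$ at each zero.
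\end{proof}

\begin{thebibliography}{99}

\bibitem{A68} \textsc{R. Abraham}, Bumpy metrics, Proc. Sympos. Pure Math. \textbf{14} (1970), 1--3.

\bibitem{A82} \textsc{D. V. Anosov}, Generic properties of closed geodesics, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 675--709.

\bibitem{AB} \textsc{S. Aslani, P. Bernard}, Normal form near orbit segments of convex Hamiltonian systems, IMRN (2021), doi:10.1093/imrn/rnaa344.

\bibitem{AB2} \textsc{S. Aslani, P. Bernard}, Bumpy metric theorem in the sense of Mañé for non-convex Hamiltonians, arXiv:2201.06793.

\bibitem{AZ} \textsc{S. Aslani, K. Zhang}, Bumpy metric theorem for co-rank 1 sub-Riemannian and reversible sub-Finsler metrics, arXiv:2405.05450.

\bibitem{B24} \textsc{P. Bernard}, Non-degeneracy of closed orbits for generic potentials, J. Éc. polytech. Math. \textbf{11} (2024), 363--393.

\bibitem{Bo} \textsc{A. Borel}, On free subgroups of semi-simple groups, Enseign. Math. \textbf{29} (1983), 151--164.

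\bibitem{CM} \textsc{C. M. Carballo, J. A. G. Miranda}, Jets of closed orbits of Mañé generic Hamiltonian flows, arXiv:1106.3500.

\bibitem{Co} \textsc{J.-M. Coron}, Linearized control systems and applications to smooth stabilization, SIAM J. Control Optim. \textbf{32} (1994), 358--386.

\bibitem{Ek} \textsc{I. Ekeland}, Convexity methods in Hamiltonian mechanics, Springer (1990).

\bibitem{KT} \textsc{W. Klingenberg, F. Takens}, Generic properties of geodesic flows, Math. Ann. \textbf{197} (1972), 323--334.

\bibitem{Mo} \textsc{R. Montgomery}, A tour of subriemannian geometries, their geodesics and applications, Amer. Math. Soc. (2002).

\bibitem{O08} \textsc{E. Oliveira}, Generic properties of Lagrangians on surfaces: the Kupka-Smale theorem, DCDS \textbf{21} (2008), 551--569.

\bibitem{RR} \textsc{L. Rifford, R. Ruggiero}, Generic properties of closed orbits of Hamiltonian flows from Mañé's viewpoint, IMRN (2012), no. 22, 5246--5265.

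\bibitem{CR} \textsc{C. Robinson}, Generic properties of conservative systems I, II, Amer. J. Math. \textbf{92} (1970), 562--603 and 897--906.

\bibitem{So} \textsc{E. D. Sontag}, Universal nonsingular controls, Systems Control Lett. \textbf{19} (1992), 221--224.

\bibitem{Wh} \textsc{B. White}, On the bumpy metrics theorem for minimal submanifolds, Amer. J. Math. \textbf{139} (2017), 1149--1155.

\end{thebibliography}

\end{document}
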